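\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dp}{\frac{\dd^+}{\dd t}}
\newcommand{\oX}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
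\newtheorem{assumption}[theorem]{Assumption}

\title{Hamilton--Jacobi equations for controlled dissipative flows:\\ quadratic test functions and sharp moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For gradient flows of semiconvex energies with a quadratic control cost, Conforti, Kraaij and Tonon passed from cylindrical test functions to test functions containing Tataru's distance, under a weak compactness assumption. We prove that on any complete length space a single squared distance determines the viscosity inequality for all locally Lipschitz test functions. The Hamiltonian is any continuous function of the state, the unknown and the norm of the gradient. The flow is dissipative only up to an arbitrary modulus $\omega$: it need not be a gradient flow, and its trajectories need not be unique. We also obtain comparison and existence for a class of non-convex Hamiltonians. For the nonlinearity $\|\grad u\|^q$ we find exactly which concave moduli give comparison: all of them if $q>1$, those with $\int_0\omega^{-1}=\infty$ if $q=1$, and those with $\int_0\omega^{-1/(1-q)}=\infty$ if $0<q<1$.
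\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how few test functions are needed to define viscosity solutions of Hamilton--Jacobi equations with a singular drift, and how irregular that drift may be. Let $(E,d)$ be a metric space, thought of as a formal Riemannian manifold, and let $X$ be a formal vector field on it. We study
\begin{equation}\label{eq:F}
F(\pi,u,\|\grad u\|)=\ip{\grad u}{X},
\end{equation}
and in particular the resolvent equation
\begin{equation}\label{eq:G}
u-\lambda\big(\ip{\grad u}{X}+G(\pi,\|\grad u\|)\big)=h .
\end{equation}
For $X=-\grad\cE$ and $G(\pi,p)=p^2/2$, equation \eqref{eq:G} belongs to the problem of steering the gradient flow of $\cE$ at quadratic cost. Other convex $G$ correspond to other costs, and non-convex $G$ to differential games. In the main examples, such as diffusions on the Wasserstein space, $X$ is unbounded and only densely defined.

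\paragraph{Hamilton--Jacobi equations with singular drift}
Maximal monotone drifts on linear spaces were treated by Tataru \cite{Ta92} and by Crandall and Lions \cite{CL94}, using Lipschitz test functions and a distance built from the flow; see \cite{Fu26} for recent work on Banach spaces. Feng \cite{Fe06} reached these test functions from smooth ones by a Laplace approximation. Metric theories based on slopes, without a singular drift, are due to Ambrosio and Feng \cite{AF14} and to Gangbo and \'Swi\k{e}ch \cite{GS15}.

For controlled gradient flows, following \cite{FK09}, Conforti, Kraaij and Tonon \cite{CKT23a} bounded the Hamiltonian by means of the evolution variational inequality $\mathrm{EVI}_\kappa$. They proved comparison for operators $\widetilde H_\dagger,\widetilde H_\ddagger$ whose test functions contain Tataru's distance. The closest work to ours is its sequel \cite{CKT23b}. There, Theorem 3.15 states that the weak regularization of a sub- or supersolution for the cylindrical operators $H_\dagger,H_\ddagger$ is a sub- or supersolution for $\widetilde H_\dagger,\widetilde H_\ddagger$. It assumes a weak topology in which bounded sublevel sets of $\cE$ are compact and $h$ is continuous. Existence on the Wasserstein space was then obtained in \cite{CKTT26}. These three papers concern the quadratic Hamiltonian and flows satisfying $\mathrm{EVI}_\kappa$, a condition that forces $\cE$ to be semiconvex.

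Many flows lie outside this class. Energies of Keller--Segel type on bounded densities satisfy an EVI with a log-Lipschitz modulus \cite{CLM14,Cr17}, and non-gradient evolutions satisfy inequalities driven by a bifunction \cite{CHS26}. Our assumption on the flow borrows from both ideas. In finite dimension, Osgood-type conditions for uniqueness and examples of non-uniqueness have a long history \cite{CL83,CIL87,CH92,Pa01}.

\paragraph{Contribution of this work and perspectives}
Theorem \ref{thm:main} extends \cite[Theorem 3.15]{CKT23b} in four ways.
\begin{itemize}
\item The quadratic Hamiltonian is replaced by an arbitrary continuous $F$, with no convexity, monotonicity or coercivity.
\item $\mathrm{EVI}_\kappa$ is replaced by dissipativity with an arbitrary modulus $\omega$. Neither a gradient structure nor uniqueness of trajectories is required.
\item The hypothesis involves only the functions $\frac a2d^2(\cdot,\rho)$, while the conclusion holds for every locally Lipschitz test function and at every contact point.
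\item No weak topology is used, and the subsolution is not regularized.
\end{itemize}
Theorem \ref{thm:wp} gives comparison and existence for \eqref{eq:G} in the same setting. For the quadratic Hamiltonian it shows that the equation is well posed for \emph{every} modulus, even when the uncontrolled flow is not unique. Theorem \ref{thm:sharp} shows that for $G=p^q$ our condition on the modulus is necessary and sufficient, for every $q>0$. We are not aware of an earlier statement of the threshold for $q<1$, even on $\R$.

Some questions remain open. On general metric spaces our Hamiltonians see the gradient only through its norm and the drift term; Remark \ref{rem:hilbert} lifts this restriction for the passage to Lipschitz test functions on Hilbert spaces. Moduli that deteriorate with the energy are not covered, and necessity is proved only for powers.

\paragraph{Organization}
Section \ref{sec:tech} explains the method informally, and Section \ref{sec:results} contains the setting and the statements. The tools are collected in Section \ref{sec:prep}. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:wp} and \ref{sec:sharp}. Appendix \ref{app} verifies our assumption for three classes of flows.

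\section{An outline of the technical aspects}\label{sec:tech}

The computations of this section are formal and are not used later. Think of $E$ as a Hilbert space, with
\[
\ip{X(\pi)-X(\rho)}{\pi-\rho}\le|\pi-\rho|\,\omega(|\pi-\rho|).
\]

\subsection{Test functions: moving the centre}
Suppose that $u-\phi$ has a strict maximum at $\pi_0$. Instead of approximating $\phi$, we maximize
\[
u(\pi)-\tfrac a2|\pi-\rho|^2-\phi(\rho)
\]
in both variables. Optimality in $\pi$ makes the squared distance a test function for $u$. Moving the centre $\rho$ along the flow bounds $a\ip{X(\rho)}{\pi-\rho}$ by the derivative of $\phi$ along the flow. Varying $\rho$ in space identifies $p=a|\pi-\rho|$ with the slope of $\phi$. Finally, replacing $X(\rho)$ by $X(\pi)$ costs $p\,\omega(p/a)$, which vanishes as $a\to\infty$ for any modulus. The Hamiltonian plays no role in this argument.

\subsection{Comparison: the role of the modulus}
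When variables are doubled with a penalty $\Psi(r)$, where $r=|\pi-\mu|$, the drift produces the error $\Psi'(r)\omega(r)$. We multiply the subsolution by a constant $\theta$ close to $1$, a classical device for convex Hamiltonians \cite{Is87b}. For $G=p^q$ this gains $\delta\Psi'(r)^q$, provided that $\theta>1$ when $q>1$ and $\theta<1$ when $q<1$. In the second case the gain absorbs the error as long as $\Psi'\lesssim\omega^{-1/(1-q)}$. Such a penalty can rise to any height on any short interval exactly when $\int_0\omega^{-1/(1-q)}=\infty$.

\medskip\noindent\textbf{Frequently used notation}

We write $B_r(\pi)$ for the closed ball, $\osc u=\sup u-\inf u$, and $\Dp$ for the upper right derivative. A \emph{$\delta$-maximizer} of $w$ is a point where $w\ge\sup w-\delta$, and $\delta$-minimizers are defined likewise. A \emph{modulus} is a continuous nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We set $0^0=1$ and $1/0=\infty$. We often use that a continuous function with $\Dp g\le C$ everywhere satisfies $g(t)\le g(0)+Ct$.

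\section{Dissipative flows and main results}\label{sec:results}

\subsection{Set-up}

\begin{assumption}[Metric]\label{ass:E}
$(E,d)$ is a complete length space with more than one point.
\end{assumption}

The drift is encoded by a function $\bb(\pi,\rho)$, which stands for an upper bound on the derivative of $\frac12d^2(\cdot,\rho)$ along $X$ at $\pi$.

\begin{assumption}[Dissipative flow with modulus $\omega$]\label{ass:flow}
We are given a modulus $\omega$, a dense set $D\subseteq E$, and a function $\bb:E\times D\to[-\infty,\infty)$ that is upper semi-continuous in the first variable and finite on $D\times D$. We are also given a family $\cX$ of continuous curves $x:[0,\infty)\to D$, called \emph{trajectories}. The family is invariant under the shifts $x\mapsto x(t+\cdot)$, and at least one trajectory starts from each point of $D$. For every $x\in\cX$, with $\rho=x(0)$, the following hold.
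\begin{enumerate}[(T1)]
\item For all $\gamma\in D$ we have $\frac12\Dp d^2(x(t),\gamma)\big|_{t=0}\le\bb(\rho,\gamma)$.
\item For every $\eta>0$ there is $t_0>0$ such that, for $0<t\le t_0$ and $\pi\in B_1(\rho)$,
\[
\frac{d^2(x(t),\pi)-d^2(\rho,\pi)}{2t}\le-\bb(\pi,\rho)+d(\pi,\rho)\,\omega(d(\pi,\rho))+\eta .
\]
\end{enumerate}
\end{assumption}

By (T1), $\bb(\rho,\rho)\ge0$. By (T2) with $\eta=1$ and $t=t_0$, the function $\bb(\cdot,\rho)$ is bounded above on $B_1(\rho)$. Appendix \ref{app} shows that the assumption covers EVI gradient flows with any modulus, maximal monotone operators, and continuous vector fields with a one-sided modulus.

\subsection{Two collections of test functions}

Let $F:E\times\R\times[0,\infty)\to\R$ be continuous. The smallest collection consists of the squared distances. As in \cite[Definition 3.14]{CKT23b}, the inequality is required along just one optimizing sequence.

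\begin{definition}\label{def:sol}
A bounded upper semi-continuous function $u$ is a \emph{subsolution} for $F$ if, for all $a>0$ and $\rho\in D$, there is a maximizing sequence $(\pi_n)$ of $u-\frac a2d^2(\cdot,\rho)$ with
\[
\limsup_n\big[F(\pi_n,u(\pi_n),a\,d(\pi_n,\rho))-a\,\bb(\pi_n,\rho)\big]\le0 .
\]
A function $v$ is a \emph{supersolution} for $F$ if $-v$ is a subsolution for $\check F(\pi,r,p):=-F(\pi,-r,p)$. A \emph{solution} is both. For equation \eqref{eq:G} we take $F(\pi,r,p)=\lambda^{-1}(r-h(\pi))-G(\pi,p)$.
\end{definition}

The largest collection consists of all locally Lipschitz functions. Let
\[
|\partial\phi|(\pi)=\limsup_{\mu\to\pi}\frac{(\phi(\pi)-\phi(\mu))^+}{d(\pi,\mu)},\qquad
\dot\phi(\rho)=\sup_{x\in\cX,\,x(0)=\rho}\Dp\phi(x(t))\Big|_{t=0}\quad(\rho\in D).
\]
For $\phi$ Lipschitz near $\pi$, we replace $\|\grad\phi\|$ by a nonempty compact interval and $\ip{\grad\phi}{X}$ by an extended real number:
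\[
P\phi(\pi):=\Big[\lim_{r\downarrow0}\inf_{B_r(\pi)}|\partial\phi|,\ \lim_{r\downarrow0}\Lip(\phi;B_r(\pi))\Big],\qquad
\oX\phi(\pi):=\lim_{r\downarrow0}\sup_{D\cap B_r(\pi)}\dot\phi .
\]
For $C^1$ functions and continuous vector fields on $\R^n$ these are the usual quantities.

Adding $\psi$ to $\phi$ moves each endpoint of $P\phi(\pi)$ by at most $\max P\psi(\pi)$. Also $\oX(\phi+\psi)\le\oX\phi+\oX\psi$ whenever the sum is defined. In a length space $d(\cdot,\rho)$ has slope $1$ away from $\rho$. Hence, for nondecreasing $\Psi\in C^1$ with $\Psi'(0)=0$,
\begin{equation}\label{eq:radial}
\phi=\Psi(d(\cdot,\rho))\quad\Longrightarrow\quad|\partial\phi|=\Psi'(d(\cdot,\rho)),\quad P\phi=\{\Psi'(d(\cdot,\rho))\}.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:E} and \ref{ass:flow} hold, let $F$ be continuous, and let $u$ be bounded and upper semi-continuous. Consider the following statements.
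\begin{enumerate}[(i)]
\item $u$ is a subsolution for $F$.
\item Whenever $\phi$ is Lipschitz near $\pi_0$ and $u-\phi$ has a local maximum at $\pi_0$,
\[
\min_{p\in P\phi(\pi_0)}F(\pi_0,u(\pi_0),p)\le\oX\phi(\pi_0).
\]
\item For every $f:E\to\R$ that is Lipschitz on bounded sets and has bounded sublevel sets, there are a maximizing sequence $(\pi_n)$ of $u-f$ and $p_n\in Pf(\pi_n)$ with
\[
\limsup_n\big[F(\pi_n,u(\pi_n),p_n)-\oX f(\pi_n)\big]\le0 .
\]
\end{enumerate}
Then (iii) implies (i), and (i) implies (ii). If the functions $F(\pi,r,\cdot)$ are equicontinuous for $(\pi,r)$ in bounded sets, the three statements are equivalent.
\end{theorem}

Supersolutions are covered by applying the theorem to $-v$ and $\check F$.

To connect this with \cite{CKT23b}, let $\cE:E\to(-\infty,\infty]$ be proper and lower semi-continuous. Suppose that it has an $\mathrm{EVI}_\kappa$ gradient flow $t\mapsto\pi(t)$ from every $\pi\in E$. Let $I=|\partial\cE|^2$, and put
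\[
\bb(\pi,\rho)=\cE(\rho)-\cE(\pi)-\tfrac\kappa2d^2(\pi,\rho),\qquad
d_T(\pi,\mu)=\inf_{t\ge0}\{t+e^{(\kappa\wedge0)t}d(\pi,\mu(t))\}.
\]
The operators of \cite{CKT23b} consist of the pairs $(f,g^\dagger)$ and $(-f,g^\ddagger)$. Here $a>0$ and, writing $p_0=a\,d(\cdot,\rho)$,
\begin{gather*}
f=\tfrac a2d^2(\cdot,\rho)+\zeta,\qquad g^\dagger=a\bb(\cdot,\rho)+m+\tfrac12(p_0+\ell)^2,\\
g^\ddagger=-a\bb(\cdot,\rho)-m+\tfrac12p_0^2-p_0\ell-\tfrac12\ell^2 .
\end{gather*}
For $H_\dagger,H_\ddagger$ one takes $\rho,\mu_1,\dots,\mu_k\in\cD(I)$, a smooth $\varphi$ with all $\partial_i\varphi>0$, and
\[
\zeta=\varphi\big(\tfrac12d^2(\cdot,\mu_1),\dots,\tfrac12d^2(\cdot,\mu_k)\big),\quad
\ell=\sum_i\partial_i\varphi\;d(\cdot,\mu_i),\quad m=\sum_i\partial_i\varphi\;\bb(\cdot,\mu_i).
\]
For $\widetilde H_\dagger,\widetilde H_\ddagger$ one takes $\rho\in\cD(\cE)$, $\mu\in E$, $\beta>0$, $c\in\R$, and $\zeta=\beta d_T(\cdot,\mu)+c$, $\ell=m=\beta$.

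A bounded upper semi-continuous $u$ is a subsolution for such an operator if, for each pair, $\limsup(u-\lambda g^\dagger-h)\le0$ along some maximizing sequence of $u-f$. A bounded lower semi-continuous $v$ is a supersolution if, for each pair, $\liminf(v-\lambda g^\ddagger-h)\ge0$ along some minimizing sequence of $v+f$.

\begin{corollary}\label{cor:CKT}
In this setting, let Assumption \ref{ass:E} hold, and let $\lambda>0$ and $h\in C_b(E)$. Then $H_\dagger$ and $\widetilde H_\dagger$ have the same subsolutions, and $H_\ddagger$ and $\widetilde H_\ddagger$ have the same supersolutions. They are those of Definition \ref{def:sol} for $G=p^2/2$ and $D=\cD(I)$.
\end{corollary}

Under the assumptions of \cite{CKT23b}, weak regularization preserves sub- and supersolutions for $H_\dagger,H_\ddagger$ \cite[Lemma 5.1]{CKT23b}. Corollary \ref{cor:CKT} therefore contains \cite[Theorem 3.15]{CKT23b}.

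For well-posedness we need a structure condition.

\begin{assumption}[Hamiltonian of exponent $\alpha$]\label{ass:G}
$G:E\times[0,\infty)\to\R$ is continuous, $G(\cdot,0)$ is bounded, and the functions $G(\pi,\cdot)$, $\pi\in E$, are equicontinuous. Moreover $\alpha\in[0,1]$, and for every $\eps\in(0,\frac12)$ there are $\theta\in[1-\eps,1+\eps]$, $\delta\in(0,1)$ and $K\ge0$ such that
\begin{equation}\label{eq:struct}
\theta G(\pi,p/\theta)-G(\mu,p)\le\eps+Kp\,\omega(d(\pi,\mu))-\delta p^\alpha\qquad\text{for }p\ge0,\ d(\pi,\mu)\le\delta .
\end{equation}
\end{assumption}

Every continuous function of $p$ alone has exponent $0$: take $\theta=1$ and $\delta=\eps$. Next, let $G=c(\pi)p^q$, where $0<q\ne1$ and $c$ is bounded and uniformly continuous with $\inf c>0$. Choose $\theta$ with $\theta^{1-q}<1$. For small $\delta$, the left side of \eqref{eq:struct} is at most $-c'p^q$ with $c'>0$. So $G$ has exponent $\min\{q,1\}$.

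\begin{theorem}\label{thm:wp}
Let Assumptions \ref{ass:E}, \ref{ass:flow} and \ref{ass:G} hold. If $\alpha<1$, assume that
\begin{equation}\label{eq:osgood}
\int_0^1\omega(r)^{-1/(1-\alpha)}\,\dd r=\infty .
\end{equation}
Let $\lambda>0$ and $h,h^\dagger,h^\ddagger\in C_b(E)$. If $\alpha=0$, let these functions be uniformly continuous.
\begin{enumerate}[(a)]
\item If $u$ is a subsolution of \eqref{eq:G} with datum $h^\dagger$ and $v$ is a supersolution with datum $h^\ddagger$, then $\sup(u-v)\le\sup(h^\dagger-h^\ddagger)$.
\item Equation \eqref{eq:G} has exactly one solution, and this solution is uniformly continuous.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $G=p^q$ with $q>0$, and let $\omega$ be a concave modulus. The comparison principle for \eqref{eq:G} holds for all complete length spaces, all dissipative flows with modulus $\omega$, all $\lambda>0$ and all bounded uniformly continuous data if and only if one of the following holds:
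\begin{enumerate}[(1)]
\item $q>1$;
\item $q=1$ and $\int_0^1\omega(r)^{-1}\dd r=\infty$;
\item $q<1$ and $\int_0^1\omega(r)^{-1/(1-q)}\dd r=\infty$.
\end{enumerate}
Otherwise it fails already for a gradient flow on $\R$. In cases (1) and (3) it holds for all data in $C_b(E)$. In case (2) it fails for some datum in $C_b(\ell^2)$ and a constant drift on $\ell^2$.
\end{theorem}

\section{Preparations for the proof of Theorem \ref{thm:main}}\label{sec:prep}

Assumptions \ref{ass:E} and \ref{ass:flow} are in force in Sections \ref{sec:prep}--\ref{sec:wp}.

\subsection{Moving the centre of a squared distance}

Optimizing along a trajectory requires no compactness of $E$.

\begin{lemma}\label{lem:line}
Let $W:E^k\to\R$ be continuous and bounded above, and let $\eps,\delta>0$. There are $x_1,\dots,x_k\in\cX$ such that $(x_1(0),\dots,x_k(0))$ is a $\delta$-maximizer of $W$ and, for all $t_i\ge0$,
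\[
W(x_1(t_1),\dots,x_k(t_k))\le W(x_1(0),\dots,x_k(0))+\eps(t_1+\dots+t_k).
\]
\end{lemma}

\begin{proof}
Start trajectories from a $\delta$-maximizer in $D^k$. The continuous function $W(x_1(t_1),\dots,x_k(t_k))-\eps\sum t_i$ attains its maximum on $[0,\infty)^k$. Shift the trajectories to the maximum point.
\end{proof}

For bounded $u$ and $a>2\osc u$, consider the sup-convolution
\begin{equation}\label{eq:supconv}
U(\rho)=\sup_{\pi\in E}\big\{u(\pi)-\tfrac a2d^2(\pi,\rho)\big\}.
\end{equation}
For small $\delta$, all $\delta$-maximizers in \eqref{eq:supconv} lie in $B_1(\rho)$. Hence $U$ is bounded and continuous, and clearly $U\ge u$.

\begin{lemma}\label{lem:centre}
Let $x\in\cX$ and $\rho=x(0)$, and suppose that $\Dp U(x(t))|_{t=0}<m$ for some $m\in\R$. Then there is $\delta>0$ such that every $\delta$-maximizer $\pi$ in \eqref{eq:supconv} satisfies
\[
a\,\bb(\pi,\rho)\le m+p\,\omega(p/a),\qquad p=a\,d(\pi,\rho).
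\]
\end{lemma}

\begin{proof}
Choose $\eta>0$, and then $t\in(0,t_0]$ with $t_0$ as in (T2), such that $U(x(t))-U(\rho)\le(m-2a\eta)t$. Take $\delta\le a\eta t$ so small that $\delta$-maximizers lie in $B_1(\rho)$. For such a point $\pi$, (T2) gives
\[
U(x(t))\ge u(\pi)-\tfrac a2d^2(\pi,x(t))\ge U(\rho)-\delta+t\big[a\bb(\pi,\rho)-p\,\omega(p/a)-a\eta\big].
\]
Combine the two inequalities.
\end{proof}

The next lemma uses Ekeland's principle \cite{Ek74} in the following form. If $\rho$ is a $\delta$-minimizer of a lower semi-continuous function $\Phi$ that is bounded below, and $\eta>0$, then some $\rho'\in B_{\delta/\eta}(\rho)$ minimizes $\Phi+\eta\,d(\cdot,\rho')$.

\begin{lemma}\label{lem:slope}
Let $\phi$ be bounded and $L$-Lipschitz, and let $a\ge1$. Let $\rho$ be a $4a^{-3}$-minimizer of $\phi+\frac a2d^2(\pi,\cdot)$, and put $A=B_{(L+3)/a}(\rho)$. Then
\[
\inf_A|\partial\phi|-\frac4a\le a\,d(\pi,\rho)\le\Lip(\phi;A)+\frac3a .
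\]
\end{lemma}

\begin{proof}
Put $p=a\,d(\pi,\rho)$. For $0\le s\le p/a$, the length property gives points $z\in B_s(\rho)$ with $d(z,\pi)\le p/a-s+\eta$, where $\eta>0$ is arbitrarily small. Comparing $\rho$ with these points yields
\[
(p-L)s-\tfrac a2s^2\le4a^{-3}.
\]
If $p>L$, the choice $s=(p-L)/a$ gives $p\le L+3/a$. Thus in all cases the points $z$ lie in $A$, and we may repeat the argument with $\Lip(\phi;A)$ in place of $L$.

For the lower bound, apply Ekeland's principle with $\eta=2/a$. The resulting point $\rho'\in B_{2/a^2}(\rho)\subseteq A$ satisfies $|\partial\phi|(\rho')\le a\,d(\pi,\rho')+2/a\le p+4/a$.
\end{proof}

\subsection{A toolbox of perturbations}

For $\psi:E\to\R$, let $[\psi]$ be the least $C\in[0,\infty]$ such that $\psi$ is $C$-Lipschitz and $\psi(x(t))\le\psi(x(0))+Ct$ for all $x\in\cX$ and $t\ge0$. This quantity is positively homogeneous, subadditive, and lower semi-continuous under pointwise convergence. It bounds both $\max P\psi$ and $\oX\psi$.

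\begin{lemma}\label{lem:strict}
For each $\pi_0\in E$ there is a bounded Lipschitz function $\psi_0\ge0$ such that
\[
\psi_0(\pi_0)=0,\qquad P\psi_0(\pi_0)=\{0\},\qquad\oX\psi_0(\pi_0)\le0,
\]
and such that $\psi_0(\pi_n)\to0$ implies $\pi_n\to\pi_0$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $r_n=2^{-n}$, and pick $\rho_n\in D$ with $d(\rho_n,\pi_0)<r_n$. Let $\chi_n\in C^1$ be nondecreasing, equal to $0$ on $[0,r_n]$ and to $1$ on $[2r_n,\infty)$. Put $\psi_n=\chi_n(d(\cdot,\rho_n))$. Since $\bb(\cdot,\rho_n)$ is bounded above on $B_1(\rho_n)$, (T1) gives $[\psi_n]<\infty$.

Set $\psi_0=\sum_nc_n\psi_n$ with $c_n=2^{-n}/(1+[\psi_n])$. Each term vanishes near $\pi_0$, and $[\sum_{n>N}c_n\psi_n]\le2^{-N}$. Moreover $\psi_0\ge c_n$ outside $B_{3r_n}(\pi_0)$. All the claims follow.
\end{proof}

We next introduce a truncated Tataru function. Trajectories need not contract, so we estimate it through the optimality of the time parameter, as in \cite[Lemma 5.14]{CKT23b}.

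\begin{lemma}\label{lem:tataru}
For $y\in\cX$ let $T_y(\pi)=\min\{1,\inf_{t\ge0}(t+d(\pi,y(t)))\}$. Then $[T_y]\le1+\omega(1)$.
\end{lemma}

\begin{proof}
Define $T^\eta$ in the same way, with $(d^2+\eta^2)^{1/2}$ in place of $d$. It is $1$-Lipschitz and converges to $T_y$ as $\eta\downarrow0$. It therefore suffices to show that $\dot T^\eta(\pi)\le1+\omega(1)$ for $\pi\in D$.

This is clear if $T^\eta(\pi)=1$. Otherwise the infimum is attained at some $t$, and $r=d(\pi,y(t))<1$. Put $\ell=(r^2+\eta^2)^{1/2}$. Minimality of $t$ and (T2) give
\[
0\le1+\ell^{-1}\big(r\omega(r)-\bb(\pi,y(t))\big).
\]
Keeping $t$ fixed and using (T1), we obtain $\dot T^\eta(\pi)\le\ell^{-1}\bb(\pi,y(t))\le1+\omega(1)$.
\end{proof}

The following variational principle is in the spirit of \cite{BP87,KS96}. It needs no triangle inequality for $T_y$, only the fact that small sublevel sets of $T_y$ are close to a compact arc.

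\begin{lemma}\label{lem:compact}
Let $w:E\to\R$ be bounded above and let $\eps>0$. There is $\psi$ with $0\le\psi\le\eps$ and $[\psi]\le\eps$ such that every maximizing sequence of $w-\psi$ has a convergent subsequence. In particular, if $w$ is upper semi-continuous, then $w-\psi$ attains its maximum.
\end{lemma}

\begin{proof}
For $n\ge1$ put $\eps_n=\eps2^{-n^2}/(1+\omega(1))$ and $\delta_n=\sum_{k>n}\eps_k$, so that $\delta_n/\eps_n\to0$. Let $w_0=w$. Given $w_{n-1}$, choose a $\delta_n$-maximizer $z_n$ of it and $y_n\in\cX$ with $\eps_nd(y_n(0),z_n)\le\delta_n$. Set $w_n=w_{n-1}-\eps_nT_{y_n}$.

By Lemma \ref{lem:tataru}, the function $\psi=\sum_n\eps_nT_{y_n}$ satisfies the stated bounds. Also $(w-\psi)(z_n)\ge\sup w_{n-1}-3\delta_n$. Hence every $\delta_n$-maximizer $\pi$ of $w-\psi$ satisfies
\[
\sup w_{n-1}-4\delta_n\le(w-\psi)(\pi)\le\sup w_{n-1}-\eps_nT_{y_n}(\pi).
\]
For large $n$, this places $\pi$ within distance $4\delta_n/\eps_n$ of the compact set $y_n([0,1])$. Maximizing sequences are thus totally bounded, and $E$ is complete.
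\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{From a squared distance to Lipschitz test functions}

The central statement involves no equation.

\begin{proposition}\label{prop:approx}
Let $u$ be bounded and upper semi-continuous, let $\phi$ be Lipschitz near $\pi_0$, and let $u-\phi$ have a local maximum at $\pi_0$. For all large $a$ there are $\rho_a\in D$ and $\delta_a>0$ with the following property. For any choice of $\delta_a$-maximizers $\pi_a$ of $u-\frac a2d^2(\cdot,\rho_a)$, we have, as $a\to\infty$,
\begin{gather*}
\pi_a\to\pi_0,\qquad u(\pi_a)\to u(\pi_0),\\
\operatorname{dist}\big(a\,d(\pi_a,\rho_a),P\phi(\pi_0)\big)\to0,\qquad\limsup a\,\bb(\pi_a,\rho_a)\le\oX\phi(\pi_0).
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} Extend $\phi$ from a small ball $B_{2r}(\pi_0)$ to a bounded Lipschitz function on $E$. Add a large multiple of $\min\{1,(d(\cdot,\pi_0)/r-1)^+\}$, so that the maximum becomes global. Then add the function $\psi_0$ of Lemma \ref{lem:strict}. These operations preserve $P\phi(\pi_0)$ and do not increase $\oX\phi(\pi_0)$. We may therefore assume that $\phi$ is bounded and $L$-Lipschitz, and that every maximizing sequence of $u-\phi$ converges to the maximum point $\pi_0$.

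\emph{Step 2: choice of the centre.} Let $U$ be as in \eqref{eq:supconv}. Apply Lemma \ref{lem:line} to $U-\phi$ with $\eps=1/a$ and $\delta=a^{-3}$. We obtain $x\in\cX$ such that $\rho_a=x(0)$ is an $a^{-3}$-maximizer of $U-\phi$ and
\[
\Dp U(x(t))\Big|_{t=0}\le\dot\phi(\rho_a)+\frac1a .
\]
By Lemma \ref{lem:centre} there is $\delta_a\le a^{-3}$ such that every $\delta_a$-maximizer $\pi_a$ satisfies
\begin{equation}\label{eq:drift}
a\,\bb(\pi_a,\rho_a)\le\max\{\dot\phi(\rho_a),-a\}+\frac2a+p_a\,\omega(p_a/a),\qquad p_a=a\,d(\pi_a,\rho_a).
\end{equation}
If $\dot\phi(\rho_a)=\infty$, this holds trivially with $\delta_a=a^{-3}$.

\emph{Step 3: passage to the limit.} The pair $(\pi_a,\rho_a)$ is a $2a^{-3}$-maximizer of $u(\pi)-\frac a2d^2(\pi,\rho)-\phi(\rho)$. In particular Lemma \ref{lem:slope} applies to $\rho_a$, and gives $p_a\le L+3/a$. Comparing with the pair $(\pi_0,\pi_0)$, we find
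\[
(u-\phi)(\pi_a)\ge(u-\phi)(\pi_0)-2a^{-3}-Lp_a/a .
\]
Hence $\pi_a\to\pi_0$, $\rho_a\to\pi_0$ and $u(\pi_a)\to u(\pi_0)$. The balls $A$ of Lemma \ref{lem:slope} shrink to $\pi_0$, so every limit point of $p_a$ lies in $P\phi(\pi_0)$. Finally $p_a\omega(p_a/a)\to0$, and \eqref{eq:drift} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Take $\rho_a,\delta_a$ from Proposition \ref{prop:approx}. By (i), there is a $\delta_a$-maximizer $\pi_a$ with
\[
F(\pi_a,u(\pi_a),a\,d(\pi_a,\rho_a))\le a\,\bb(\pi_a,\rho_a)+1/a .
\]
Let $a\to\infty$ along a sequence for which $a\,d(\pi_a,\rho_a)$ converges.

(iii)$\Rightarrow$(i). For $f=\frac a2d^2(\cdot,\rho)$ we have $Pf=\{a\,d(\cdot,\rho)\}$ by \eqref{eq:radial}. By (T1) and upper semi-continuity, $\oX f\le a\bb(\cdot,\rho)$.

(ii)$\Rightarrow$(iii), under equicontinuity. The function $f$ is bounded below. By Lemma \ref{lem:compact}, $u-f-\psi_n$ has a maximum point $\pi_n$ for some $\psi_n$ with $0\le\psi_n\le1/n$ and $[\psi_n]\le1/n$. The sequence $(\pi_n)$ is maximizing for $u-f$, and hence bounded. By (ii), there is $p_n'\in P(f+\psi_n)(\pi_n)$ with
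\[
F(\pi_n,u(\pi_n),p_n')\le\oX f(\pi_n)+1/n .
\]
The numbers $p_n'$ are bounded, and each lies within $1/n$ of some $p_n\in Pf(\pi_n)$. By equicontinuity we may replace $p_n'$ with $p_n$.
\end{proof}

\begin{remark}\label{rem:hilbert}
Let $E$ be a Hilbert space and $\phi=\phi_1+\phi_2$, with $\phi_1\in C^1$ and $\phi_2$ $\ell$-Lipschitz. At the Ekeland point $\rho'$ of Lemma \ref{lem:slope} we have $|a(\pi_a-\rho')-\nabla\phi_1(\rho')|\le\ell+o(1)$. Since $a|\rho'-\rho_a|\le2/a$, it follows that
\[
\limsup|a(\pi_a-\rho_a)-\nabla\phi_1(\pi_0)|\le\ell .
\]
Now let $F(\pi,r,\xi)$ depend on the full gradient $\xi$ and be uniformly continuous on bounded sets. Use $\xi=a(\pi_n-\rho)$ in Definition \ref{def:sol}. The same proof shows that subsolutions satisfy
\[
\inf_{|\xi|\le\ell}F(\pi_0,u(\pi_0),\nabla\phi_1(\pi_0)+\xi)\le\oX\phi(\pi_0),
\]
which is an inequality of the kind used as a definition in \cite{CL94}.
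\end{remark}

\begin{remark}
The condition $\omega(0)=0$ cannot be dropped. On $\R$, constant trajectories and $\bb(\pi,\rho)=|\pi-\rho|$ satisfy (T1) and (T2) with $\omega\equiv1$. For $F(\pi,r,p)=p$, the function $u=\sin$ satisfies (i). It violates (ii) for $\phi=u$ and $\pi_0=0$.
\end{remark}

\subsection{Cylindrical and Tataru test functions}

\begin{proof}[Proof of Corollary \ref{cor:CKT}]
We use two facts from \cite[Theorem 3.5]{MS20}: $\pi(t)\in\cD(I)$ for $t>0$, and $d(\pi(t),\mu(t))\le e^{-\kappa t}d(\pi,\mu)$. By the first fact and Appendix \ref{app}, Assumption \ref{ass:flow} holds with $D=\cD(I)$ and $\cX$ the set of flow lines starting in $D$. By the second, $d_T(\pi(s),\mu)\le s+d_T(\pi,\mu)$. Since $d_T(\cdot,\mu)$ is also $1$-Lipschitz, $[d_T(\cdot,\mu)]\le1$.

For both kinds of test functions we have $\max P\zeta\le\ell$ and $\oX\zeta\le m$. In the cylindrical case this follows from the chain rule, (T1) and the upper semi-continuity of $m$. Using $\mathrm{EVI}_\kappa$ for the term centred at $\rho\in\cD(\cE)$, we get
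\[
\oX f\le a\bb(\cdot,\rho)+m,\qquad Pf\subseteq[(p_0-\ell)^+,\,p_0+\ell].
\]
Consequently, for every $p\in Pf$,
\[
\oX f+\tfrac12p^2\le g^\dagger,\qquad-\oX f+\tfrac12p^2\ge g^\ddagger .
\]
By Theorem \ref{thm:main}(iii), sub- and supersolutions in the sense of Definition \ref{def:sol} are therefore sub- and supersolutions for both pairs of operators.

Conversely, fix $a>0$ and $\rho\in D$, and let $\beta\downarrow0$. In the cylindrical case, use the coefficient $a-\beta$ and $\zeta=\frac\beta2d^2(\cdot,\rho)$. In the Tataru case, use the coefficient $a$ and $\zeta=\beta d_T(\cdot,\rho)$, and note that $0\le\zeta\le\beta d(\cdot,\rho)$. In both cases the $1$-optimizers stay in a fixed ball. On this ball, $f$, $g^\dagger$ and $g^\ddagger$ differ by $O(\beta)$ from
\[
\tfrac a2d^2(\cdot,\rho),\qquad a\bb(\cdot,\rho)+\tfrac12p_0^2,\qquad-a\bb(\cdot,\rho)+\tfrac12p_0^2,
\]
respectively. A diagonal choice of points gives the sequences required in Definition \ref{def:sol}.
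\end{proof}

\section{Proof of Theorem \ref{thm:wp}}\label{sec:wp}

\subsection{Doubling the variables}

\begin{lemma}\label{lem:double}
Let $u$ be a subsolution for $F^\dagger$ and $v$ a supersolution for $F^\ddagger$. Let $\Psi\in C^1([0,\infty))$, with $\Psi'\ge0$ compactly supported in $(0,1)$. Let $\psi$ be bounded with $[\psi]<\infty$, and put $\Theta(\pi,\mu)=\Psi(d(\pi,\mu))+\psi(\mu)$.

Then there are a maximizing sequence $(\pi_n,\mu_n)$ of $u(\pi)-v(\mu)-\Theta(\pi,\mu)$ and numbers $p_n,q_n\ge0$ such that, with $r_n=d(\pi_n,\mu_n)$ and $s_n=\Psi'(r_n)$,
\begin{gather*}
p_n-s_n\to0,\qquad|q_n-s_n|\le[\psi]+o(1),\\
F^\dagger(\pi_n,u(\pi_n),p_n)-F^\ddagger(\mu_n,v(\mu_n),q_n)\le s_n\omega(r_n)+[\psi]+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the sup-convolutions \eqref{eq:supconv} of $u$ and $-v$, with $a$ large. Apply Lemma \ref{lem:line} to $W(\rho,\gamma)=U(\rho)+V(\gamma)-\Theta(\rho,\gamma)$ with $\eps=1/a$ and $\delta=a^{-3}$. This gives trajectories $x,y$, starting at points $\rho,\gamma\in D$.

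Put $r=d(\rho,\gamma)$, $s=\Psi'(r)$ and $c=s/r$, with $c=0$ if $r=0$. Using (T1) for $x$ and (T2) for $y$, we get
\begin{align*}
\Dp U(x(t))\Big|_{t=0}&\le c\,\bb(\rho,\gamma)+\frac1a,\\
\Dp V(y(t))\Big|_{t=0}&\le-c\,\bb(\rho,\gamma)+s\,\omega(r)+[\psi]+\frac1a .
\end{align*}
If $r>1$, (T2) is not needed, because $\Psi$ is constant near $r$.

By Lemma \ref{lem:centre} and Definition \ref{def:sol}, there are $a^{-3}$-maximizers $\pi$ for $U(\rho)$ and $\mu$ for $V(\gamma)$ such that, with $p=a\,d(\pi,\rho)$ and $q=a\,d(\mu,\gamma)$,
\begin{align*}
F^\dagger(\pi,u(\pi),p)&\le c\,\bb(\rho,\gamma)+p\,\omega(p/a)+3/a,\\
-F^\ddagger(\mu,v(\mu),q)&\le-c\,\bb(\rho,\gamma)+s\,\omega(r)+[\psi]+q\,\omega(q/a)+3/a .
\end{align*}
On adding these inequalities, the finite terms $c\,\bb(\rho,\gamma)$ cancel.

The four points form a $3a^{-3}$-maximizer of
\[
u(\pi)-v(\mu)-\tfrac a2d^2(\pi,\rho)-\tfrac a2d^2(\mu,\gamma)-\Theta(\rho,\gamma).
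\]
So Lemma \ref{lem:slope} applies to $\Theta(\cdot,\gamma)$ at $\rho$ and to $\Theta(\rho,\cdot)$ at $\gamma$. By \eqref{eq:radial} and the uniform continuity of $\Psi'$, it gives $p=s+o(1)$ and $|q-s|\le[\psi]+o(1)$ as $a\to\infty$. Thus $p$ and $q$ are bounded, the terms $p\,\omega(p/a)$ and $q\,\omega(q/a)$ vanish, and $d(\pi,\mu)=r+o(1)$. Finally,
\[
u(\pi)-v(\mu)-\Theta(\pi,\mu)\ge\sup W-o(1).
\]
Since $U\ge u$ and $V\ge-v$, the pairs $(\pi,\mu)$ are maximizing as $a\to\infty$.
\end{proof}

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{thm:wp}(a)]
Let $M$ bound $|u|$, $|v|$ and $|h^\dagger|$, and put $\Delta=\sup(h^\dagger-h^\ddagger)$. Fix $\eps\in(0,\frac12)$, and take $\theta,\delta,K$ from Assumption \ref{ass:G}. We shall find $L_\eps<\infty$ such that
\begin{equation}\label{eq:goal}
u(\pi)-v(\mu)\le\Delta+(2M+2+3\lambda)\eps+L_\eps d(\pi,\mu)\qquad\text{for all }\pi,\mu\in E .
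\end{equation}
Taking $\pi=\mu$ and letting $\eps\downarrow0$ then proves (a).

\emph{Step 1: the penalty.} We claim that there are $r_0\in(0,\delta]$ and a continuous $\sigma:[0,r_0]\to(0,\infty)$ such that
\begin{gather}
(K+1)\,\omega\,\sigma^{1-\alpha}\le\frac\delta2,\qquad\int_0^{r_0}\sigma(r)\,\dd r>3M,\label{eq:sigma}\\
h^\dagger(\pi)-h^\dagger(\mu)\le\eps+\frac{\lambda\delta}2\,\sigma(d(\pi,\mu))^\alpha\qquad\text{if }d(\pi,\mu)\le r_0 .\label{eq:h}
\end{gather}
If $\alpha=1$, choose $r_0$ with $(K+1)\omega(r_0)\le\delta/2$, and let $\sigma$ be a large constant. If $\alpha<1$, let
\[
\sigma=\Big(\frac{\delta}{2(K+1)\omega+\eta}\Big)^{1/(1-\alpha)}.
\]
Then \eqref{eq:h} holds for all small $r_0$ and $\eta$. For $\alpha>0$ this is because $\min\sigma\to\infty$ as $r_0,\eta\downarrow0$, and for $\alpha=0$ it follows from the uniform continuity of $h^\dagger$. Fix such an $r_0$. By \eqref{eq:osgood} and monotone convergence, $\int_0^{r_0}\sigma\to\infty$ as $\eta\downarrow0$. This proves the claim.

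Put $\Psi(r)=\int_0^{r\wedge r_0}\sigma$ and $L_\eps=\max\sigma$.

\emph{Step 2: a maximizing sequence.} By equicontinuity there is $\eps'\in(0,\eps]$ such that $|G(\mu,q)-G(\mu,s)|\le\eps$ whenever $\mu\in E$, $s\le L_\eps$ and $|q-s|\le2\eps'$. Apply Lemma \ref{lem:compact} with $\eps'$ to
\[
w(\mu)=\sup_\pi\{\theta u(\pi)-\Psi(d(\pi,\mu))\}-v(\mu).
\]
With the resulting $\psi$, set
\[
\Phi(\pi,\mu)=\theta u(\pi)-v(\mu)-\Psi(d(\pi,\mu))-\psi(\mu).
\]

Let $\chi_j$ be continuous cut-offs with values in $[0,1]$, compactly supported in $(0,r_0)$ and equal to $1$ on $[1/j,r_0-1/j]$. The functions $\Psi_j(r)=\int_0^r\sigma\chi_j$ converge uniformly to $\Psi$. Directly from Definition \ref{def:sol}, $\theta u$ is a subsolution for
\[
F^\dagger(\pi,r,p)=\lambda^{-1}(r-\theta h^\dagger(\pi))-\theta G(\pi,p/\theta).
\]
Apply Lemma \ref{lem:double} to $\theta u$, $v$, $\Psi_j$ and $\psi$, and choose a diagonal sequence. We obtain a maximizing sequence $(\pi_j,\mu_j)$ of $\Phi$. With $r_j=d(\pi_j,\mu_j)$ and $s_j=\Psi_j'(r_j)$, it satisfies, by the choice of $\eps'$ and equicontinuity,
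\begin{multline}\label{eq:key}
\lambda^{-1}\big[\theta u(\pi_j)-v(\mu_j)-\theta h^\dagger(\pi_j)+h^\ddagger(\mu_j)\big]\\
\le\theta G(\pi_j,s_j/\theta)-G(\mu_j,s_j)+s_j\omega(r_j)+2\eps+o(1).
\end{multline}

\emph{Step 3: conclusion.} Comparing $\Phi(\pi_j,\mu_j)$ with $\Phi(\mu_j,\mu_j)$ gives $\Psi(r_j)\le3M+o(1)$. Hence $\limsup r_j<r_0$ by \eqref{eq:sigma}. Since $s_j\le\sigma(r_j)$, conditions \eqref{eq:struct} and \eqref{eq:sigma} bound the right side of \eqref{eq:key} by
\[
3\eps+(K+1)s_j\omega(r_j)-\delta s_j^\alpha+o(1)\le3\eps-\tfrac\delta2s_j^\alpha+o(1).
\]

The sequence $(\mu_j)$ is maximizing for $w-\psi$. Along a subsequence, therefore, $\mu_j$ converges and $r_j\to r\in[0,r_0)$. If $r=0$, then $\pi_j$ has the same limit as $\mu_j$, so $h^\dagger(\pi_j)-h^\dagger(\mu_j)\to0$. If $r>0$, then $s_j=\sigma(r_j)$ for large $j$, and \eqref{eq:h} applies. In both cases
\[
h^\dagger(\pi_j)-h^\dagger(\mu_j)\le\eps+\tfrac{\lambda\delta}2s_j^\alpha+o(1).
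\]
Inserting these bounds in \eqref{eq:key}, we conclude that
\[
\sup\Phi\le\limsup_j\big[\theta u(\pi_j)-v(\mu_j)\big]\le\Delta+(M+1+3\lambda)\eps .
\]
Since $|\theta u-u|\le M\eps$, $\psi\le\eps$ and $\Psi(r)\le L_\eps r$, this gives \eqref{eq:goal}.
\end{proof}

\subsection{Existence}

We run Ishii's version of Perron's method \cite{Is87a} directly on Definition \ref{def:sol}. Here $F(\pi,r,p)=\lambda^{-1}(r-h(\pi))-G(\pi,p)$.

\begin{lemma}\label{lem:sup}
Let $\mathcal S$ be a nonempty family of subsolutions of \eqref{eq:G} that is uniformly bounded above. Then the upper semi-continuous envelope $u$ of $\sup_{w\in\mathcal S}w$ is a subsolution.
\end{lemma}

\begin{proof}
Let $f=\frac a2d^2(\cdot,\rho)$. Since $f$ is continuous, $\sup(u-f)=\sup_{w\in\mathcal S}\sup(w-f)$. So there are $w_n\in\mathcal S$ and points $\pi_n$ with $(w_n-f)(\pi_n)\to\sup(u-f)$ and
\[
F(\pi_n,w_n(\pi_n),a\,d(\pi_n,\rho))\le a\bb(\pi_n,\rho)+1/n .
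\]
Since $w_n\le u$, the sequence $(\pi_n)$ is maximizing for $u-f$, and $u(\pi_n)-w_n(\pi_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}(b)]
Let $N=\sup|h|+\lambda\sup|G(\cdot,0)|$. As $\bb(\rho,\rho)\ge0$, the constant $-N$ is a subsolution and $N$ is a supersolution. By (a) and Lemma \ref{lem:sup}, there is a largest subsolution $u$. Let $v$ be its lower semi-continuous envelope. It suffices to show that $v$ is a supersolution. Indeed, (a) then gives $u=v$ and uniqueness, and \eqref{eq:goal} gives uniform continuity.

Suppose that $v$ is not a supersolution. Then there are $a>0$, $\gamma\in D$ and $\eps>0$ such that, with $f_0=\frac a2d^2(\cdot,\gamma)$ and $m=\inf(v+f_0)=\inf(u+f_0)$,
\begin{equation}\label{eq:fail}
(v+f_0)(\mu)\le m+\eps\quad\Longrightarrow\quad F(\mu,v(\mu),a\,d(\mu,\gamma))+a\bb(\mu,\gamma)\le-\eps/\lambda .
\end{equation}
Put $z=m+\eps-f_0$ and $w=\max\{u,z\}$. Then $z\le v+\eps$, and $w$ is bounded, upper semi-continuous and different from $u$. We show that $w$ is a subsolution, which contradicts the maximality of $u$.

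Let $f=\frac{a'}2d^2(\cdot,\rho)$ with $a'>0$ and $\rho\in D$. If $\sup(u-f)\ge\sup(z-f)$, the sequence provided for $u$ also serves for $w$, as in Lemma \ref{lem:sup}. So assume that $\sup(z-f)>\sup(u-f)$. Lemma \ref{lem:line}, applied to $-f_0-f$, and (T1) give a minimizing sequence $(\pi_n)\subseteq D$ of $f_0+f$ with
\[
a\bb(\pi_n,\gamma)+a'\bb(\pi_n,\rho)\ge-1/n .
\]
This sequence is maximizing for $w-f$. For large $n$ we have $w(\pi_n)=z(\pi_n)>u(\pi_n)\ge v(\pi_n)$, so \eqref{eq:fail} applies at $\pi_n$. Together with $z\le v+\eps$, it yields
\[
F(\pi_n,w(\pi_n),a\,d(\pi_n,\gamma))\le-a\bb(\pi_n,\gamma)\le a'\bb(\pi_n,\rho)+1/n .
\]

By equicontinuity, it remains to check that $a\,d(\pi_n,\gamma)-a'd(\pi_n,\rho)\to0$. Writing $s=d(\cdot,\gamma)$ and $t=d(\cdot,\rho)$, we have
\[
2(a+a')(f_0+f)=aa'(s+t)^2+(as-a't)^2 .
\]
In a length space the infimum of this expression is $aa'd^2(\gamma,\rho)$. Since $s+t\ge d(\gamma,\rho)$, the last square tends to zero along every minimizing sequence.
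\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The function $p^q$ has exponent $1$ if $q>1$, exponent $0$ if $q=1$, and exponent $q$ if $q<1$. The positive statements therefore follow from Theorem \ref{thm:wp}. In the two counterexamples below, $\lambda=1$, $D=E$, the trajectories are all solutions of $\dot x=X(x)$, and $\bb(\pi,\rho)=\ip{X(\pi)}{\pi-\rho}$.

\subsection{Necessity of the integral conditions}

Let $q\le1$, and suppose that the integral in (2) or (3), respectively, is finite. Then $\omega>0$ on $(0,1]$. Let $c=1$ if $q=1$ and $c=0$ otherwise, and put $g(p)=p^q-cp\ge0$. On $E=\R$ consider
\[
X(x)=-\omega(x^-\wedge1)-c,\qquad x^-=\max\{-x,0\}.
\]
This is a bounded continuous gradient field. It has modulus $\omega$, because concave moduli are subadditive. For $p\ge0$,
\[
X(x)p+p^q=g(p)-\omega(x^-\wedge1)p .
\]

The function $(1+g(p))/p$ decreases strictly from $\infty$ to $0$. So the equation
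\[
\omega(r)\sigma(r)-g(\sigma(r))=1
\]
defines a continuous function $\sigma:(0,1]\to(0,\infty)$, and $\sigma\ge1/\omega\to\infty$ as $r\downarrow0$. If $q=1$, then $\sigma=1/\omega$. If $q<1$, then $\sigma\le\max\{2/\omega,(2/\omega)^{1/(1-q)}\}$. In both cases $\sigma$ is integrable.

Let $\chi\ge0$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define
\[
u(x)=-1-\int_0^{|x|}\sigma\chi\quad(x<0),\qquad u(x)=0\quad(x\ge0).
\]
Let $v=u$ away from the origin, and $v(0)=-1$. Then $u$ is upper and $v$ is lower semi-continuous. Both are bounded, and both are $C^1$ with nonnegative derivative away from $0$.

Set $h=u-Xu'-(u')^q$ away from $0$, and $h(0)=0$. We have $h=0$ on $[0,\infty)$ and $h=u+1$ on $(-\frac12,0)$, and $h$ is constant on $(-\infty,-1]$. So $h$ is bounded and uniformly continuous.

The extrema in Definition \ref{def:sol} are attained, and the required inequalities hold with equality at any extremum point other than $0$. Let $f$ be a quadratic test function. If $u-f$ has its maximum at $0$, then $p=f'(0)\ge0$, and
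\[
u(0)-X(0)p-p^q=-g(p)\le0=h(0).
\]
The function $v+f$ cannot have a minimum at $0$, because $v$ has left derivative $+\infty$ there. Hence $u$ is a subsolution and $v$ is a supersolution, although $u(0)>v(0)$.

\subsection{Necessity of uniform continuity for \texorpdfstring{$q=1$}{q=1}}

Let $E=\ell^2$ with orthonormal basis $e_0,e_1,\dots$, and let $X\equiv\sqrt2e_0$. This flow is dissipative with any modulus. The closed convex cone
\[
C=\Big\{\pi:\pi_0\ge\Big(\sum_{i\ge1}\pi_i^2\Big)^{1/2}\Big\}
\]
contains the unit ball around $X$. For $n\ge1$ put $\xi_n=(e_0+e_n)/\sqrt2$ and $z_n(t)=t\xi_n-e_0/n$. Note that $|\xi_n-X|=1$.

The set $\Gamma=\{z_n(t):n\ge1,\ t\ge1\}$ is disjoint from $C$. It is closed, since its rays are at mutual distance at least $1$. Choose a continuous $h:E\to[0,1]$ with $h=0$ on $C$ and $h=1$ on $\Gamma$. Below, $f=\frac a2|\cdot-\rho|^2$.

Let $v$ be the indicator function of $E\setminus C$. The minimum of $v+f$ is attained either at $\rho$, where $v\ge h$, or at the projection $\mu$ of $\rho$ onto $C$. In the second case $\xi=a(\rho-\mu)$ satisfies $\ip{\xi}{\cdot}\le0$ on $C$. Hence $\ip{\xi}{X}+|\xi|\le0=v(\mu)-h(\mu)$. So $v$ is a supersolution.

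Let $u_n(z_n(t))=\min\{1,e^{t-1}\}$ for $t\ge0$, and let $u_n=0$ off this ray. The maximum of $u_n-f$ is attained. If it is attained off the ray, the maximum point is $\rho$, where $u_n=0\le h$. If it is attained at $z_n(t)$, then at this point
\[
u_n-h\le\Dp u_n(z_n(t))\le\ip{\nabla f}{\xi_n}\le\ip{\nabla f}{X}+|\nabla f| .
\]
So each $u_n$ is a subsolution. By Lemma \ref{lem:sup}, so is the upper semi-continuous envelope $u$ of $\sup_nu_n$. Since $z_n(0)\to0$, we have $u(0)\ge e^{-1}>0=v(0)$. This completes the proof of Theorem \ref{thm:sharp}. \qed

\appendix
\section{Examples of dissipative flows}\label{app}

\paragraph{Gradient flows with a modulus}
Let $\cE:E\to(-\infty,\infty]$ be lower semi-continuous, let $D\subseteq\cD(\cE)$ be dense in $E$, and let $\varpi$ be continuous with $\varpi(0)=0$. For $\rho\in\cD(\cE)$ put
\[
\bb(\pi,\rho)=\cE(\rho)-\cE(\pi)+\tfrac12d(\pi,\rho)\,\varpi(d(\pi,\rho)).
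\]
Let $\cX$ be a shift-invariant family of continuous curves in $D$, with at least one starting from each point of $D$, such that
\[
\frac12\Dp d^2(x(t),\rho)\le\bb(x(t),\rho)\qquad\text{for all }t\ge0,\ \rho\in\cD(\cE).
\]
The choice $\varpi(r)=-\kappa r$ is $\mathrm{EVI}_\kappa$. The choice $\varpi(r)=Cr|\log r|$ near $0$ is the log-Lipschitz case of \cite{CLM14,Cr17}.

Assumption \ref{ass:flow} holds with $\omega(r)=\max_{[0,r]}\varpi$. Only (T2) needs proof, and it is trivial if $\cE(\pi)=\infty$. Let $\rho=x(0)$ and $\eta>0$. Since $\cE$ is lower semi-continuous and $r\varpi(r)$ is uniformly continuous on $[0,2]$, there is $t_0>0$ such that, for $t\le t_0$ and $\pi\in B_1(\rho)\cap\cD(\cE)$,
\[
\bb(x(t),\pi)\le\bb(\rho,\pi)+\eta=-\bb(\pi,\rho)+d(\pi,\rho)\,\varpi(d(\pi,\rho))+\eta .
\]
Integrating the differential inequality gives (T2).

\paragraph{Maximal monotone operators}
Let $A$ be maximal monotone on a Hilbert space, with minimal section $A^0$. The set $E=\overline{\cD(A)}$ is convex. Solutions of $\dot x\in-Ax$ starting in $D=\cD(A)$ stay in $D$ and have right derivative $-A^0x$ at all times \cite[Theorems 2.2 and 3.1]{Br73}. Put $\bb(\pi,\rho)=\ip{A^0\rho}{\rho-\pi}$. Then (T1) follows from monotonicity, and (T2) with $\omega=0$ follows from right differentiability.

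\paragraph{Continuous vector fields}
Let $X$ be a bounded continuous field on $\R^n$, or a constant field on a Hilbert space, with $\ip{X(\pi)-X(\rho)}{\pi-\rho}\le|\pi-\rho|\,\omega(|\pi-\rho|)$. Take $D=E$, put $\bb(\pi,\rho)=\ip{X(\pi)}{\pi-\rho}$, and let $\cX$ consist of all solutions of $\dot x=X(x)$. These exist globally, by Peano's theorem in the first case. Then (T1) is an equality. The quotient in (T2) converges to $\ip{X(\rho)}{\rho-\pi}$ uniformly for $\pi\in B_1(\rho)$, which gives (T2).

\begin{thebibliography}{CKTT26}\small
\bibitem[AF14]{AF14} L. Ambrosio and J. Feng. On a class of first order Hamilton--Jacobi equations in metric spaces. \emph{J. Differential Equations} 256 (2014).
\bibitem[BP87]{BP87} J. M. Borwein and D. Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.} 303 (1987).
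\bibitem[Br73]{Br73} H. Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem[CLM14]{CLM14} J. A. Carrillo, S. Lisini and E. Mainini. Uniqueness for Keller--Segel-type chemotaxis models. \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem[CKT23a]{CKT23a} G. Conforti, R. C. Kraaij and D. Tonon. Hamilton--Jacobi equations for controlled gradient flows: the comparison principle. \emph{J. Funct. Anal.} 284 (2023).
\bibitem[CKT23b]{CKT23b} G. Conforti, R. C. Kraaij and D. Tonon. Hamilton--Jacobi equations for controlled gradient flows: cylindrical test functions. arXiv:2302.06571.
\bibitem[CKTT26]{CKTT26} G. Conforti, R. C. Kraaij, L. Tamanini and D. Tonon. Hamilton--Jacobi equations for Wasserstein controlled gradient flows: existence of viscosity solutions. \emph{J. Funct. Anal.} 290 (2026), 111389.
\bibitem[CHS26]{CHS26} L. Conger, F. Hoffmann and G. Savar\'e. Dissipative evolutions in metric spaces. arXiv:2609.20998.
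\bibitem[Cr17]{Cr17} K. Craig. Nonconvex gradient flow in the Wasserstein metric and applications to constrained nonlocal interactions. \emph{Proc. Lond. Math. Soc.} 114 (2017).
\bibitem[CH92]{CH92} M. G. Crandall and Z. D. Huan. On nonuniqueness of viscosity solutions. \emph{Differential Integral Equations} 5 (1992).
\bibitem[CIL87]{CIL87} M. G. Crandall, H. Ishii and P.-L. Lions. Uniqueness of viscosity solutions of Hamilton--Jacobi equations revisited. \emph{J. Math. Soc. Japan} 39 (1987).
\bibitem[CL83]{CL83} M. G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.} 277 (1983).
\bibitem[CL94]{CL94} M. G. Crandall and P.-L. Lions. Hamilton--Jacobi equations in infinite dimensions VI: nonlinear $A$ and Tataru's method refined. In \emph{Evolution Equations, Control Theory, and Biomathematics}. Dekker, 1994.
\bibitem[Ek74]{Ek74} I. Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974).
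\bibitem[Fe06]{Fe06} J. Feng. Large deviation for diffusions and Hamilton--Jacobi equation in Hilbert spaces. \emph{Ann. Probab.} 34 (2006).
\bibitem[FK09]{FK09} J. Feng and M. Katsoulakis. A comparison principle for Hamilton--Jacobi equations related to controlled gradient flows in infinite dimensions. \emph{Arch. Ration. Mech. Anal.} 192 (2009).
\bibitem[Fu26]{Fu26} F. Fuchs. Viscosity solutions for Hamilton--Jacobi equations on separable Banach spaces. arXiv:2610.18496.
\bibitem[GS15]{GS15} W. Gangbo and A. \'Swi\k{e}ch. Metric viscosity solutions of Hamilton--Jacobi equations depending on local slopes. \emph{Calc. Var. Partial Differential Equations} 54 (2015).
\bibitem[Is87a]{Is87a} H. Ishii. Perron's method for Hamilton--Jacobi equations. \emph{Duke Math. J.} 55 (1987).
\bibitem[Is87b]{Is87b} H. Ishii. A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type. \emph{Proc. Amer. Math. Soc.} 100 (1987).
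\bibitem[KS96]{KS96} M. Kocan and A. \'Swi\k{e}ch. Perturbed optimization on product spaces. \emph{Nonlinear Anal.} 26 (1996).
\bibitem[MS20]{MS20} M. Muratori and G. Savar\'e. Gradient flows and evolution variational inequalities in metric spaces. I: structural properties. \emph{J. Funct. Anal.} 278 (2020).
\bibitem[Pa01]{Pa01} M. Papi. A generalized Osgood condition for viscosity solutions to fully nonlinear parabolic degenerate equations. arXiv:math/0109224.
\bibitem[Ta92]{Ta92} D. Tataru. Viscosity solutions of Hamilton--Jacobi equations with unbounded nonlinear terms. \emph{J. Math. Anal. Appl.} 163 (1992).
\end{thebibliography}

\end{document}
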